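\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
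\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\DC}{\mathcal{DC}}
\newcommand{\opDC}{\operatorname{DC}}
\newcommand{\DiDo}{\operatorname{DD}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\dashto}{\dashrightarrow}
\newcommand{\tG}{\widetilde{\Gamma}}

\title[Smooth equivariant Dixmier-Douady bundles]{Differential cocycles and smooth equivariant Dixmier-Douady bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which differential $3$-cocycles on a proper Lie groupoid come from smooth Dixmier-Douady bundles with a genuine action of the groupoid. In each of the heights $1$, $2$ and $3$, these bundles form a bicategory equivalent to the $2$-category of those cocycles that admit a compatible choice of finitely many projective representations of each isotropy group. For manifolds, this recovers the equivalence of Krepski and Watts and extends it to Dixmier-Douady bundles with connection and curving. For a compact Lie group acting on a compact manifold, we prove that the condition is cohomological: the class of the cocycle must vanish on every $\SS^1\times B\SS^1$. This holds for all cocycles of height $3$, and fails for all non-zero multiples of the basic class of a compact, simple, simply connected group. The cohomological criterion is shown to fail for non-compact manifolds and for general proper groupoids.
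\end{abstract}

\maketitle

\section{Introduction and Preliminaries}\label{s:intro}

A Dixmier-Douady bundle (DD-bundle) over a manifold $M$ is a bundle of $C^*$-algebras whose fibres are algebras of compact operators. Up to Morita isomorphism, such bundles are classified by $H^3(M;\ZZ)$ \cite{DD}. Building on work of Lerman and Malkin in degree $2$ \cite{LM}, Krepski and Watts \cite[Theorem 4.3]{KW} lifted this classification to an equivalence between the $2$-stack of DD-bundles and the $2$-stack $\DC^3_1$ of Hopkins-Singer differential $3$-cocycles of height $1$. In heights $2$ and $3$ they used bundle gerbes in place of DD-bundles. Evaluated on a Lie groupoid $\Gamma$, their equivalence describes \emph{weakly} equivariant DD-bundles, on which the arrows of $\Gamma$ act only by Morita isomorphisms.

This paper proves the corresponding theorem, in all three heights, for \emph{genuine} equivariant DD-bundles, on which the arrows act by $*$-isomorphisms. Here regularity matters. The equivalence of \cite{KW} has to be read with smooth, rather than continuous, bundles and isomorphisms (see Remark \ref{r:continuous}). We use the ordinary notion of smooth Banach bundle, so that the structure group is the Banach-Lie group $\PU(H)$ with the norm topology. This is also the setting in which DD-bundles carry connections \cite{Bry,MS}. Over a manifold, every class is represented by a smooth bundle (see \cite{MW}). Over a proper Lie groupoid, every class is represented by a genuine equivariant bundle that is continuous for the \emph{strong} operator topology, by Atiyah and Segal \cite{AS} for compact group actions and by Tu, Xu and Laurent-Gengoux \cite[Section 2.6]{TXL} in general. The norm topology is well known to be too restrictive for this purpose (see \cite{AS,BEJU}), but we know of no earlier description of the classes that it allows.

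Our first main result, Theorem \ref{t:main}, gives such a description for every proper Lie groupoid. For $s=1,2,3$, let $\calB_s^\gen(\Gamma)$ be the bicategory of smooth genuine equivariant DD-bundles without connection, with connection, and with connection and curving, respectively. We show that there is a fully faithful functor
\[
\DiDo\colon \calB_s^\gen(\Gamma)\longrightarrow \DC^3_s(\Gamma_\bullet)
\]
whose essential image consists exactly of the cocycles that admit a \emph{spectral system}. This is a choice of finitely many irreducible projective representations of each isotropy group, compatible with restriction to nearby isotropy groups (Definition \ref{d:spectral}). If the isotropy groups are finite, then $\DiDo$ is an equivalence (Corollary \ref{c:orbifold}). The case where $\Gamma$ is a manifold and $s=1$ is the theorem of Krepski and Watts.

Our second main result, Theorem \ref{t:periods}, decides when spectral systems exist for the action of a compact Lie group $G$. A homomorphism $\lambda\colon\SS^1\to G$ and a loop in its fixed point set $M^\lambda$ pull a class $\alpha\in H^3_G(M;\ZZ)$ back to an element of $H^3(\SS^1\times B\SS^1;\ZZ)\cong\ZZ$, which we call a \emph{period} of $\alpha$. For compact $M$, we prove that \emph{the essential image of $\DiDo$ consists exactly of the cocycles whose periods all vanish}. If $\alpha$ is represented by $\eta+\mu$ in the Cartan model, the condition says that each $1$-form $\mu(X)$ is exact on the zero set of the vector field generated by $X$. For non-compact $M$, the same condition characterizes the cocycles that are realized over all relatively compact invariant open sets.

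Two consequences stand out. In height $3$ there is no obstruction, so that $\calB_3^\gen(G\ltimes M)$ is equivalent to the full $2$-category of equivariant differential characters of degree $3$ whenever $G$ and $M$ are compact (Corollary \ref{c:height3}). (These are the characters of \cite{KW}, not the Cartan model refinements of \cite{PR}.) In height $1$, on the other hand, no non-zero class in $H^3_G(G;\ZZ)\cong\ZZ$ is realized when $G$ is compact, simple and simply connected (Corollary \ref{c:basic}). Thus the passage from weak to genuine equivariance in \cite[Remark 4.8]{KW} is impossible for smooth bundles.

One would like the period criterion to hold on every proper Lie groupoid. This is false. It fails for a torus acting on a non-compact manifold (Example \ref{e:noncompact}), and for a compact proper groupoid that is not a global quotient (Example \ref{e:anosov}). In the second example the class even has order $2$. For groupoids that are not proper, we prove only that $\DiDo$ is fully faithful.

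The main difficulty lies in showing that the periods are the only obstruction. Their vanishing yields compatible piecewise linear functions on the isotropy Lie algebras, which we turn into compatible weight polytopes. We then show that two representations with the same weight polytope have the same irreducible constituents after both are tensored with a suitable third one (Proposition \ref{p:catalyst}). The closest result known to us is Fritz's theorem on catalytic containment for $\operatorname{SU}(n)$ \cite{Fritz}, which keeps track of multiplicities but needs strict inequalities. We need the case of equality, for groups that may be disconnected, with the third representation coming from an ambient group. Our proof borrows the big cell charts from the theory of group compactifications (see \cite{Tim}).

\medskip

The rest of this section fixes notation and states the results that we quote. Section \ref{s:dd} defines smooth DD-bundles of each height. Section \ref{s:hilbert} relates twisted Hilbert bundles to spectral systems. Section \ref{s:reps}, which is independent of the others, contains the representation theory. The main theorems, their corollaries and the two examples are in Section \ref{s:functor}.

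\subsection{Lie Groupoids}\label{ss:groupoids}

Manifolds are Hausdorff and second countable. For a Lie groupoid $\Gamma=(\Gamma_1\toto\Gamma_0)$, we write $\partial_0,\partial_1$ for the source and target, $\Gamma_\bullet$ for the nerve, and $\Gamma_x$ for the isotropy group at $x\in\Gamma_0$. If $Y\to\Gamma_0$ is the disjoint union of a countable open cover, then $\Gamma[Y]\toto Y$ is the pullback groupoid. We call its arrows lying over identities of $\Gamma$ the \textbf{\v{C}ech arrows}.

Suppose that $\Gamma$ is proper. Its orbit space is then locally compact, Hausdorff and second countable, and invariant open covers admit smooth invariant partitions of unity \cite{CM}. We also use the slice theorem \cite{Zung,CS}. It provides an embedded ball $D$ centred at any given $x\in\Gamma_0$, with an orthogonal action of $\Gamma_x$, such that $\Gamma|_D\cong\Gamma_x\ltimes D$, the saturation $O$ of $D$ is open, and $\Gamma|_D\to\Gamma|_O$ is a weak equivalence. The same holds for smaller concentric balls. In particular, equivariant bundles over $O$ amount to $\Gamma_x$-equivariant bundles over $D$.

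\subsection{Differential Cocycles and Gerbes}\label{ss:dc}

We follow \cite[Section 1]{KW} for prestacks, $2$-stacks and the bicategory $\mathfrak{X}(\Gamma_\bullet)$ of equivariant objects of a presheaf of bicategories $\mathfrak X$. An equivariant object is a triple $(A,E,\tau)$, where $A\in\mathfrak{X}(\Gamma_0)$, $E\colon\partial_0^*A\to\partial_1^*A$ is a $1$-isomorphism over $\Gamma_1$, and $\tau\colon\partial_2^*E\circ\partial_0^*E\Rightarrow\partial_1^*E$ is an associative $2$-isomorphism over $\Gamma_2$. \emph{Fully faithful} means an equivalence on all categories of morphisms.

The complex of differential cochains of height $s$ \cite{HS} is
\[
\opDC^k_s(M)=\{(c,h,\omega)\in C^k(M;\ZZ)\times C^{k-1}(M;\RR)\times\Omega^k(M)\mid \omega=0\text{ if }k<s\},
\]
with $d(c,h,\omega)=(dc,\omega-c-dh,d\omega)$. Its $3$-cocycles, $2$-cochains, and $1$-cochains modulo coboundaries are the objects, $1$-arrows and $2$-arrows of a $2$-stack $\DC^3_s$.

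Let $\calT_s$ be the prestack of trivial gerbes of height $s$. For $s=1$ (resp.\ $s=2$) it has one object, whose automorphisms are the smooth Hermitian line bundles (resp.\ with unitary connection). The objects of $\calT_3$ are imaginary $2$-forms $\beta$, and the $1$-arrows $\beta_1\to\beta_2$ are Hermitian line bundles with a unitary connection of curvature $\beta_2-\beta_1$. The stackification of $\calT_s$ is the $2$-stack of smooth bundle gerbes with the corresponding connective structure \cite{NS}.

\begin{theorem}\label{t:quoted}
Let $s\in\{1,2,3\}$.
\begin{enumerate}
\item \cite[Theorems 4.9 and 4.13]{KW} The stackification of $\calT_s$ is equivalent to $\DC^3_s$. Forgetting the connective structure corresponds to the inclusion $\opDC^*_s\subset\opDC^*_1$ (cf.\ the comparison with Deligne complexes in \cite[Section 3.2]{HS}).
\item \cite[Theorem 2.16]{NS} A weak equivalence $\Gamma'\to\Gamma$ of Lie groupoids induces an equivalence $\DC^3_s(\Gamma_\bullet)\to\DC^3_s(\Gamma'_\bullet)$.
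\item \cite[Propositions 2.5 and 2.8]{KW} If $\Gamma$ is proper, then $(c,h,\omega)\mapsto c$ identifies the isomorphism classes in $\DC^3_1(\Gamma_\bullet)$ with $H^3(\Gamma_\bullet;\ZZ)$.
\end{enumerate}
\end{theorem}

The \textbf{class} of $\xi\in\DC^3_s(\Gamma_\bullet)$ is the element of $H^3(\Gamma_\bullet;\ZZ)$ given by its integral component. By part (1), the pullback of $\xi$ to a suitable $\Gamma[Y]$ is isomorphic to an object $(\beta,L,\tau)$ of $\calT_s(\Gamma[Y]_\bullet)$, where $\beta$ is absent unless $s=3$. We call this a \textbf{presentation} of $\xi$. The unit circle bundle of $L^*$, with the product given by $\tau$, is an $\SS^1$-central extension $\tG\toto Y$ of $\Gamma[Y]$. It is proper if $\Gamma$ is.

Conjugation by lifts of \v{C}ech arrows canonically identifies the isotropy groups of $\tG$ at the points of $Y$ above a given $x\in\Gamma_0$. We thus have a central extension
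\[
1\to\SS^1\to\tG_x\to\Gamma_x\to1,
\]
and each arrow $x\to y$ of $\Gamma$ induces an isomorphism $\tG_x\to\tG_y$. An isomorphism of presentations induces isomorphisms of these extensions, depending smoothly on $x$.

\section{Smooth Dixmier-Douady Bundles}\label{s:dd}

Hilbert spaces are complex and separable. A \textbf{smooth Hilbert bundle} has transition functions that are smooth maps into $\U(H)$ with the norm topology, and bundle maps are required to be smooth in the same sense. A unitary connection is locally $d+a$, where $a$ is a smooth $1$-form with values in the bounded skew-adjoint operators. We write $\KK$ for compact operators.

\begin{definition}[Smooth DD-bundles]\label{d:dd}\mbox{}
\begin{enumerate}
\item A \textbf{smooth DD-bundle} (of \textbf{height $1$}) is a bundle $\calA\to M$ with fibre $\KK(H)$, $H\neq0$, and smooth transition functions into the Banach-Lie group $\PU(H)$. Locally, $\calA=\KK(\calH)$ for a smooth Hilbert bundle $\calH$. A \textbf{Morita isomorphism} $\calE\colon\calA_1\dashto\calA_2$ is a smooth Banach bundle of $(\calA_2,\calA_1)$-bimodules that is locally of the form $\KK(\calH_1,\calH_2)$, where $\calA_i=\KK(\calH_i)$.
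\item In \textbf{height $2$}, each $\calA$ carries a connection $\nabla$ that is locally induced by a unitary connection on $\calH$. Each $\calE$ carries a connection $\nabla^\calE$ that is locally induced by unitary connections on $\calH_1,\calH_2$ inducing the given connections on $\calA_1,\calA_2$.
\item In \textbf{height $3$}, each $\calA$ also carries a \textbf{curving}. This is a smooth $2$-form $F$, with values in the skew-adjoint multipliers of $\calA$, such that $\curv(\nabla)=[F,-]$. Morita isomorphisms must satisfy $\curv(\nabla^\calE)e=F_2e-eF_1$.
\end{enumerate}
The $2$-arrows are the smooth isometric bimodule isomorphisms, which must be parallel in heights $2$ and $3$. With composition given by the fibrewise completed tensor product, we obtain presheaves of bicategories $\calB_1,\calB_2,\calB_3$.
\end{definition}

The next proof follows that of \cite[Theorem 4.3]{KW}.

\begin{proposition}\label{p:ff}
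For $s\in\{1,2,3\}$, the morphism $\calT_s\to\DC^3_s$ extends to a fully faithful morphism $\DiDo\colon\calB_s\to\DC^3_s$. Hence $\calB_s(\Gamma_\bullet)\to\DC^3_s(\Gamma_\bullet)$ is fully faithful for every Lie groupoid $\Gamma$.
\end{proposition}

\begin{proof}
Morita isomorphisms and $2$-arrows are bundles and bundle maps subject to local conditions. They therefore glue, and $\calB_s$ is a prestack. The objects of $\calB_s$ with underlying bundle $M\times\CC$ form a full sub-presheaf, which is $\calT_s$. Every object is locally isomorphic to one of these. Indeed, if $\calA=\KK(\calH)$, then $\calH$ is a Morita isomorphism $M\times\CC\dashto\calA$. For $s\geq2$ we give it a connection inducing $\nabla$, and for $s=3$ we give $M\times\CC$ the curving $F-\curv(\nabla^\calH)$, which is scalar. So $\calB_s$ and $\calT_s$ have the same stackification, and this is $\DC^3_s$ by Theorem \ref{t:quoted}. A prestack maps fully faithfully into its stackification. Morphisms of equivariant objects are built from $1$-arrows and $2$-arrows, which gives the last statement.
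\end{proof}

\begin{remark}\label{r:continuous}
In \cite[Definition 3.1]{KW}, bundles and $2$-isomorphisms are merely continuous. With that definition, the automorphisms of an identity $1$-arrow form the group $C^0(M,\SS^1)$, whereas in $\DC^3_1(M)$ they form $C^\infty(M,\SS^1)$. By the Yoneda lemma, a natural homomorphism $C^\infty(-,\SS^1)\to C^0(-,\SS^1)$ is composition with a continuous endomorphism of $\SS^1$, and so it is not surjective. This is why the equivalence requires smooth data. We do not use its continuous formulation.
\end{remark}

\begin{definition}[Genuine equivariant DD-bundles]\label{d:genuine}
A smooth action of $\Gamma$ on $\calA\to\Gamma_0$ is a multiplicative $*$-isomorphism $\partial_0^*\calA\to\partial_1^*\calA$ given locally by smooth maps into $\PU(H)$. It defines an object $(\calA,\calE,\tau)$ of $\calB_1(\Gamma_\bullet)$, where $\calE=\partial_1^*\calA$ is a right $\partial_0^*\calA$-module through the action and $\tau$ is multiplication. An object of $\calB_s(\Gamma_\bullet)$ is \textbf{genuine} if its underlying object of height $1$ has this form. The genuine objects form a full sub-bicategory $\calB^\gen_s(\Gamma)$.
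\end{definition}

Thus $\calB_1^\gen(\Gamma)$ consists of equivariant algebra bundles, equivariant bimodule bundles and equivariant isomorphisms. For $s\geq2$, the connection on $\calA$ need not be invariant, and its failure to be so is recorded by the connection on $\calE$. For the unit groupoid $M\toto M$ we recover $\calB_s(M)$.

\section{Twisted Hilbert Bundles}\label{s:hilbert}

Throughout this section, $\Gamma$ is proper and $\tG$ is the central extension given by a presentation of a cocycle $\xi$. A unitary representation of $\tG_x$ has \textbf{weight one} if the central circle acts by scalar multiplication. The \textbf{support} $\supp E$ of a representation $E$ is the set of isomorphism classes of its irreducible constituents.

A \textbf{twisted Hilbert bundle} over an invariant open set $O\subset\Gamma_0$ is a smooth Hilbert bundle $\calH$ over the preimage of $O$ in $Y$, with a smooth unitary action of $\tG$ of weight one. If its rank is finite, we call it a \textbf{twisted vector bundle}. For $x\in O$, the fibres above $x$ are isomorphic representations of $\tG_x$, and we write $\calH_x$ for any of them. Put $\calH^\infty=\calH\otimes\ell^2$.

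\begin{lemma}\label{l:local}
Let $x\in\Gamma_0$, and let $\calH,\calH'$ be twisted Hilbert bundles defined near $x$.
\begin{enumerate}
\item Every finite-dimensional representation of $\tG_x$ of weight one is the fibre of a twisted vector bundle over an invariant neighbourhood of $x$.
\item The set $\supp\calH_x$ is finite.
\item If $\supp\calH_x\subset\supp\calH'_x$, then there is a smooth equivariant isometry $\calH\to(\calH')^\infty$ over an invariant neighbourhood of $x$. In particular, $\supp\calH_y\subset\supp\calH'_y$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a slice $\tG|_D\cong\tG_x\ltimes D$. A representation $E$ gives an equivariant bundle $D\times E$. The weights of the central circle on its fibres are integers that vary continuously over $D$, so they all equal $1$. This proves (1).

The action on $\calH_x$ is smooth in norm, so a maximal torus has bounded generators, and hence finitely many weights. Only finitely many irreducible representations of the identity component can then occur. By Frobenius reciprocity, each of these lies in finitely many irreducible representations of $\tG_x$. This proves (2).

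For (3), complete reducibility gives an isometric intertwiner $u_0\colon\calH_x\to(\calH'_x)^\infty$. Trivialize both bundles over a small ball $D$, regard $u_0$ as a constant bundle map, and average it over $\tG_x$. The result is a smooth equivariant map $u$ equal to $u_0$ at $x$. On a smaller ball $u^*u$ is invertible, and $u(u^*u)^{-1/2}$ is the required isometry.
\end{proof}

\begin{definition}[Spectral systems]\label{d:spectral}
A \textbf{spectral system} $S$ for $\xi$ assigns to each $x\in\Gamma_0$ a non-empty finite set $S_x$ of classes of irreducible representations of $\tG_x$ of weight one, such that:
\begin{enumerate}
\item the isomorphism $\tG_x\to\tG_y$ induced by an arrow takes $S_x$ to $S_y$;
\item for $y$ near $x$ in a slice at $x$, the set $S_y$ consists of the irreducible constituents of the restrictions to $\tG_y\subset\tG_x$ of the members of $S_x$.
\end{enumerate}
\end{definition}

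By Lemma \ref{l:local}, these conditions say exactly that near each point $S_y=\supp E_y$ for some twisted vector bundle $E$. In particular, they do not depend on the slices. The lemma also shows that the sets $\supp\calH_x$ form a spectral system for any twisted Hilbert bundle $\calH$ with non-zero fibres. We call it the \textbf{spectrum} of $\calH$.

\begin{proposition}\label{p:spectrum}\mbox{}
\begin{enumerate}
\item If $\calH$ and $\calH'$ have the same spectrum, then $\calH^\infty\cong(\calH')^\infty$.
\item Every spectral system is the spectrum of a twisted Hilbert bundle over $\Gamma_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is an Eilenberg swindle. Lemma \ref{l:local} gives equivariant isometries $u_i\colon\calH\to(\calH')^\infty$ over the members of a countable invariant open cover. Choose a locally finite family of smooth invariant functions $\phi_i$, subordinate to the cover, with $\sum\phi_i^2=1$. Then $u=\bigoplus\phi_iu_i$ is a global smooth equivariant isometry from $\calH$ to $((\calH')^\infty)^\infty\cong(\calH')^\infty$. The kernel of the smooth projection $uu^*$ is a twisted Hilbert bundle $\calF$, and $(\calH')^\infty\cong\calH\oplus\calF$. Therefore
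\[
(\calH')^\infty\cong\calH^\infty\oplus\calF^\infty\cong\calH^\infty\oplus\calH^\infty\oplus\calF^\infty\cong\calH^\infty\oplus(\calH')^\infty .
\]
By symmetry, the right-hand side is also isomorphic to $\calH^\infty$.

For (2), call an open subset of the orbit space \emph{good} if the given system is the spectrum of a twisted Hilbert bundle over its preimage. Every point has a good neighbourhood, and disjoint unions of good sets are good. The union of two good sets is good, since by (1) the two bundles can be glued after tensoring with $\ell^2$. Hence relatively compact open sets are good. Choose a proper continuous function $f$ from the orbit space to $[0,\infty)$. The sets $f^{-1}((k-1,k+1))$ with $k$ even are disjoint and good, as are those with $k$ odd. So the orbit space is a union of two good sets.
\end{proof}

\begin{remark}\label{r:norm}
Parts (2) and (3) of Lemma \ref{l:local} hold, with the same proofs, if `smooth' is replaced by `norm-continuous'. So a norm-continuous twisted Hilbert bundle has a spectrum, which is also the spectrum of a smooth one. The obstructions below are therefore already obstructions to norm continuity.
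\end{remark}

\section{Representations and Weight Polytopes}\label{s:reps}

From now on, the Lie algebra $\fk$ of a compact group $K$ is rescaled by $(2\pi i)^{-1}$. Its elements then act by self-adjoint operators in unitary representations. Cocharacters $\SS^1\to K$ are identified with the $X\in\fk$ such that $\exp(2\pi iX)=1$, and characters of a torus with integral linear forms. The \textbf{support function} of a non-zero finite-dimensional representation $E$ is
\[
h_E\colon\fk\to\RR,\qquad h_E(X)=\text{the largest eigenvalue of $X$ on $E$}.
\]
It is $\Ad$-invariant, it encodes the convex hull of the weights of $E$, and $h_{E\otimes E'}=h_E+h_{E'}$.

In this section, representations are finite-dimensional. We fix a compact Lie group $K$, possibly disconnected, and a homomorphism $p\colon K\to\U(n)$ whose kernel is a central circle $\SS^1$. Weight one refers to this circle, and representations of $\U(n)$ are viewed as representations of $K$ through $p$. Let $T\subset\U(n)$ be the diagonal torus and $W$ the Weyl group. After conjugating, a maximal torus $\widetilde T_0$ of $K$ is the preimage of a subtorus $T_0\subset T$.

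Given a finite $W$-invariant set $\Phi$ of characters of $T$, let $Z\subset\ft^*$ be the Minkowski sum of the segments $[-\chi,\chi]$, $\chi\in\Phi$. For $m\geq1$, let $V_m$ be the direct sum of the irreducible representations of $\U(n)$ with highest weight in $mZ$. Since $mZ$ is a $W$-invariant lattice polytope,
\begin{equation}\label{eq:zonotope}
h_{V_m}(X)=m\sum_{\chi\in\Phi}|\chi(X)|\qquad(X\in\ft).
\end{equation}

The first result is the familiar device of adding an ample divisor in toric geometry.

\begin{lemma}\label{l:convex}
Let $\varphi\colon\fk\to\RR$ be continuous on $\widetilde\ft_0$ and $\Ad$-invariant. Suppose that there are finitely many characters of $\widetilde T_0$ of weight one such that $\varphi$ agrees with one of them at each point of $\widetilde\ft_0$. Then $\varphi+h_V=h_E$ for some non-zero representation $V$ of $\U(n)$ and some non-zero representation $E$ of $K$ of weight one.
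\end{lemma}

\begin{proof}
The differences of the given characters are characters of $T_0$. Choose $\Phi$ to contain extensions of them to $T$. The non-zero forms $\chi\circ p$, $\chi\in\Phi$, cut $\widetilde\ft_0$ into chambers, on each of which $\varphi$ is a single character. Across a wall $\chi\circ p=0$, the slope of $\varphi$ jumps by a multiple of $\chi\circ p$, while that of $h_{V_m}$ increases by at least $2m\,\chi\circ p$. So $\psi=\varphi+h_{V_m}$ is convex on $\widetilde\ft_0$ for large $m$. It is then the maximum of its linear pieces $\nu_1,\dots,\nu_r$, which are characters of weight one.

Take the sum of the irreducible representations of the identity component of $K$ with extremal weights $\nu_1,\dots,\nu_r$, and let $E$ be the induced representation of $K$. Its weights include the $\nu_j$, and lie in the convex hull of their orbits under the normalizer of $\widetilde T_0$. Since $\psi$ is invariant under this normalizer, $h_E=\psi$ on $\widetilde\ft_0$, and hence on $\fk$.
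\end{proof}

\begin{proposition}\label{p:catalyst}
Let $E,E'$ be non-zero representations of $K$ of weight one with $h_E\leq h_{E'}$. Then there is a non-zero representation $V$ of $\U(n)$ such that
\[
\supp(E\otimes V)\subset\supp(E'\otimes V).
\]
\end{proposition}

\begin{proof}
We use standard facts on linear algebraic groups, for which see \cite{Borel}. Extend $p$ to the complexification, $p\colon K_\CC\to\GL_n(\CC)$. Its kernel is $\CC^\times$, and we denote its image by $Q$. Let $\calM(E)\subset\CC[K_\CC]$ be the span of the matrix coefficients of $E$. Then $\calM(E\otimes V)=\calM(E)\calM(V)$, and by the Peter-Weyl theorem, inclusion of supports is equivalent to inclusion of these spaces.

Choose $\Phi$ to contain the roots of $\U(n)$, a set of characters whose common kernel in $\ft$ is $\ft_0$, and extensions to $T$ of all differences of two weights of $E'$. The members of $\Phi$ that do not vanish on $\ft_0$ cut it into finitely many open chambers. (If $\ft_0=0$, the only chamber is $\{0\}$.) We will take $V$ to be a tensor power of some $V_m$.

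\emph{Step 1: The big cell of a chamber.} Fix a chamber $C$. Let $L$ be the centralizer of $T_0$ in $\GL_n(\CC)$, and let $N^+$ and $N^-$ be the unipotent groups generated by the roots that are positive and negative on $C$. Multiplication identifies $N^-\times L\times N^+$ with an open set $\Omega\subset\GL_n(\CC)$. Highest weights will refer to a Borel subgroup of $LN^+$ containing $T$. Let $\epsilon_\chi\in\{0,\pm1\}$ be the sign of $\chi\in\Phi$ on $C$, and put
\[
\delta=\delta_C=\sum_{\chi\in\Phi}\epsilon_\chi\,\chi .
\]
The Weyl group of $L$ fixes $\ft_0$ pointwise, so it fixes $\delta$, which is therefore a character of $L$. For a root $\gamma$ of $N^+$, with reflection $r_\gamma$, we have
\[
2\langle\delta,\gamma^\vee\rangle=\sum_{\chi\in\Phi}(\epsilon_\chi-\epsilon_{r_\gamma\chi})\langle\chi,\gamma^\vee\rangle>0 .
\]
Indeed, every term is non-negative because $\chi-r_\gamma\chi=\langle\chi,\gamma^\vee\rangle\gamma$, and the term $\chi=\gamma$ is positive.

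Next, let $\nu$ be a character of $T$ with $\nu\leq0$ on $C$. The function $\sum_\chi|\chi|-\delta=\sum_\chi(|\chi|-\epsilon_\chi\chi)$ is non-negative on $\ft$, and vanishes exactly on $\overline C$. It is linear on each of finitely many polyhedral cones covering $\ft$. Checking on generators of these cones gives $\nu\leq m(\sum_\chi|\chi|-\delta)$ for large $m$. In other words,
\begin{equation}\label{eq:tangent}
m\delta+\nu\in mZ\quad\text{for all large }m.
\end{equation}

Finally, if $g=n^-ln^+\in\Omega$ lies in $Q$, then so do its three factors. By Chevalley's theorem, $Q$ is the stabilizer of a line $\CC w$ in a representation of $\GL_n(\CC)$. Grade this representation by the eigenvalues of some $X\in C$, so that $w$ is homogeneous, of degree $k$ say. We have $ln^+w=c\,(n^-)^{-1}w$ for a scalar $c\neq0$. The left side is $lw$ plus terms of degree $>k$, and the right side is $cw$ plus terms of degree $<k$. Hence $lw=cw$ and $n^\pm w=w$.

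\emph{Step 2: Comparison on $\widetilde L=p^{-1}(L)$.} The torus $\widetilde T_0$ is central in $\widetilde L$. Indeed, commutators with $\widetilde T_0$ define a continuous homomorphism from $\widetilde L$, which has finitely many components, to the character lattice of $T_0$, and such a homomorphism is trivial. So the weight spaces of $E$ and $E'$ are $\widetilde L$-modules.

By the choice of $\Phi$, a single weight $\mu$ of $E'$ is the largest one throughout $p^{-1}(C)$. Let $(b_{ij})$ be the matrix of $\widetilde L$ acting on its weight space, with inverse $(b^{ij})$. Let $a$ be a matrix coefficient of $\widetilde L$ acting on the weight space of a weight $\nu$ of $E$. Then
\[
a=\sum_j(a\,b^{1j})\,b_{j1}.
\]
The function $a\,b^{1j}$ descends to $L\cap Q$, and transforms under $T_0$ by the character $\nu-\mu$. This character is $\leq0$ on $C$, because $h_E\leq h_{E'}$. Restriction $\CC[L]\to\CC[L\cap Q]$ is surjective and $T_0$-equivariant, so $a\,b^{1j}$ extends to a regular function on $L$ with the same character.

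We conclude that there is a finite set $\calR_C$ of irreducible representations of $L$ with two properties. First, $T_0$ acts on each of them by a character that is $\leq0$ on $C$. Second, every matrix coefficient of $\widetilde L$ on $E$ is a sum of products $(r\circ p)\,b$, where $r$ is a matrix coefficient of a member of $\calR_C$ and $b$ is a matrix coefficient of $\widetilde L$ on $E'$.

By Step 1 we may fix $m$ so that, for every chamber $C$ and every $\pi\in\calR_C$ with highest weight $\nu_\pi$, the weight $m\delta_C+\nu_\pi$ is dominant and lies in $mZ$. Let $\rho$ denote the representation on $V_m$, both of $\GL_n(\CC)$ and of $K_\CC$.

\emph{Step 3: Comparison on the big cell.} Fix $C$ again. Let $v$ be a unit highest weight vector in the summand of $V_m$ with highest weight $m\delta$. Define a linear form on $\End V_m$ by $f_C(y)=\langle yv,v\rangle$, and put $f=f_C\circ\rho$. Since $\langle\delta,\gamma^\vee\rangle>0$ for the roots $\gamma$ of $N^+$, the stabilizer of $\CC v$ is $LN^+$, and $f$ vanishes exactly outside $\Omega$. On $\Omega$ we have $f(n^-ln^+)=\delta(l)^m$.

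Let $A\subset\CC[\Omega]$ be the algebra generated by the quotients of matrix coefficients of $V_m$ by $f$. Writing $g=n^-ln^+$, we claim that $A$ contains the following functions.
\begin{itemize}
\item All regular functions of $n^-$. Indeed $\langle gv,w\rangle/f(g)=\langle n^-v,w\rangle$, and $n^-\mapsto n^-v$ is a closed embedding, being an injective orbit map of a unipotent group.
\item All regular functions of $n^+$, by the same argument applied to $\langle gw,v\rangle/f(g)=\langle n^+w,v\rangle$.
\item The matrix coefficients of $\pi(l)$, for $\pi\in\calR_C$. Indeed, the $N^+$-invariants in the summand with highest weight $m\delta+\nu_\pi$ form the $L$-module $\delta^m\otimes\pi$, and for $w,w'$ in this module we have $\langle gw,w'\rangle/f(g)=\langle\pi(l)w,w'\rangle$.
\end{itemize}

The unipotent groups $N^\pm\cap Q$ lift isomorphically to unipotent subgroups of $K_\CC$. By Step 1, each $k\in p^{-1}(\Omega)$ thus factors as $k=\tilde n^-\tilde l\,\tilde n^+$ with $\tilde l\in\widetilde L$. The matrices of $\tilde n^\pm$ on $E$ and $E'$, and their inverses, have entries in $A$ (pulled back by $p$). It follows that the $A$-module generated by $\calM(E)$ on $p^{-1}(\Omega)$ is also generated by the matrix coefficients of $\tilde l$ on $E$, and likewise for $E'$. Step 2 now gives $\calM(E)\subset A\cdot\calM(E')$ on $p^{-1}(\Omega)$. Clear denominators, and multiply once more by $f$, which vanishes outside $p^{-1}(\Omega)$. For some $j$ we obtain
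\begin{equation}\label{eq:chart}
f^j\,\calM(E)\subset\calM(V_m)^j\,\calM(E')\quad\text{on all of }K_\CC .
\end{equation}

\emph{Step 4: The Nullstellensatz.} Let $J_j$ be the space of homogeneous polynomials $r$ of degree $j$ on $\End V_m$ such that
\[
(r\circ\rho)\,\calM(E)\subset\calM(V_m)^j\,\calM(E').
\]
Then $J=\bigoplus_jJ_j$ is an ideal, and it is stable under left and right translation by $\rho(K)$. It contains all homogeneous polynomials vanishing on $\rho(K_\CC)$. By \eqref{eq:chart}, it also contains a power of every $f_C$.

Suppose that $J$ has a zero $y\neq0$. Then $y$ lies in the Zariski closure of the constructible set $\CC^\times\rho(K_\CC)$, which equals its classical closure. We have the polar decomposition $Q=p(K)\exp(\ft_0)\,p(K)$, and $K$ is compact. After translating $y$ and passing to a subsequence, we may therefore assume that
\[
y=\lim_{i\to\infty} c_i\,\rho(\exp X_i),
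\]
with $c_i\in\CC^\times$ and all $X_i$ in the closure of one chamber $C$. By \eqref{eq:zonotope}, the operator norm of $\rho(\exp X_i)$ is $e^{m\delta_C(X_i)}=f_C(\rho(\exp X_i))$. Hence $|f_C(y)|=\|y\|\neq0$, a contradiction.

By the Nullstellensatz, $J$ contains all homogeneous polynomials of some degree $j$. This says that $\calM(E\otimes V)\subset\calM(E'\otimes V)$ for $V=V_m^{\otimes j}$.
\end{proof}

\section{The Dixmier-Douady Functor on Genuine Bundles}\label{s:functor}

We first treat arbitrary proper groupoids, and then compact group actions. We say that a cocycle $\xi\in\DC^3_s(\Gamma_\bullet)$ is \textbf{realized} if it is isomorphic to the image under $\DiDo$ of an object of $\calB_s^\gen(\Gamma)$.

\begin{theorem}\label{t:main}
Let $\Gamma$ be a proper Lie groupoid and $s\in\{1,2,3\}$. The functor
\[
\DiDo\colon\calB_s^\gen(\Gamma)\to\DC^3_s(\Gamma_\bullet)
\]
is fully faithful, and a cocycle $\xi$ is realized if and only if it admits a spectral system. In particular, whether $\xi$ is realized depends only on its class in $H^3(\Gamma_\bullet;\ZZ)$.
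\end{theorem}

\begin{proof}
The functor is fully faithful by Proposition \ref{p:ff}. Choose a presentation $(\beta,L,\tau)$ of $\xi$ over $\Gamma[Y]$.

Suppose that $\xi$ is realized by a genuine bundle $\calA$. By Proposition \ref{p:ff}, there is a $1$-arrow in $\calB_s(\Gamma[Y]_\bullet)$ from $(\beta,L,\tau)$ to the pullback of $\calA$. Forget the connections. What remains is a bundle of $(\calA,\CC)$-bimodules over $Y$, that is, a smooth Hilbert bundle $\calH$ with $\calA=\KK(\calH)$, together with a smooth unitary isomorphism
\begin{equation}\label{eq:action}
\partial_0^*\calH\longrightarrow\partial_1^*\calH\otimes L
\end{equation}
that implements the action on $\calA$ and is compatible with $\tau$. Pairing with unit vectors of $L^*$ turns \eqref{eq:action} into an action of $\tG$ of weight one. The spectrum of $\calH$ is then a spectral system.

Conversely, a spectral system gives a twisted Hilbert bundle $\calH$ by Proposition \ref{p:spectrum}. The central circle acts trivially on $\KK(\calH)$, so $\Gamma[Y]$ acts on it. Gluing along the \v{C}ech arrows produces a smooth DD-bundle $\calA\to\Gamma_0$ with a smooth action of $\Gamma$. The pair consisting of $\calH$ and \eqref{eq:action} is a $1$-arrow of height $1$ from the presentation to the pullback of $\calA$.

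If $s\geq2$, we add connections as follows. Consider the unitary connections on $\calH$ for which \eqref{eq:action} is parallel over the \v{C}ech arrows. They exist locally on $\Gamma_0$: since $\tau$ is parallel, a connection chosen over one member of the cover determines compatible ones over its intersections with the others. They are closed under convex combinations by functions on $\Gamma_0$, so a global one $\nabla^\calH$ exists. The induced connection on $\KK(\calH)$ descends to $\calA$. For $s=3$, so does the curving $F=\curv(\nabla^\calH)+\beta$, because $L$ has curvature $\partial_1^*\beta-\partial_0^*\beta$.

Over $\Gamma[Y]_1$, the map \eqref{eq:action} identifies the bimodule $\calE$ of the action with $\KK(\partial_0^*\calH,\partial_1^*\calH\otimes L)$. Give it the induced connection. For $s=3$, its curvature is $e\mapsto(\partial_1^*F)e-e(\partial_0^*F)$, as required. Multiplication on $\calE$ is parallel because $\tau$ is, and over the \v{C}ech arrows the connection is that of $\calA$. Hence the connection descends to $\Gamma_1$. We obtain an object of $\calB_s^\gen(\Gamma)$, and $\calH$ is now a $1$-arrow of height $s$ from the presentation to its pullback.

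In all cases, Theorem \ref{t:quoted}(2) shows that $\xi$ is realized. Spectral systems do not involve the connective structure, so the last statement follows from Theorem \ref{t:quoted}(3).
\end{proof}

\begin{corollary}\label{c:orbifold}
If $\Gamma$ is proper with finite isotropy groups, then $\calB_s^\gen(\Gamma)\cong\DC^3_s(\Gamma_\bullet)$ for $s=1,2,3$. In particular, $\calB_s$ is a $2$-stack equivalent to $\DC^3_s$.
\end{corollary}

\begin{proof}
Let $S_x$ consist of all irreducible representations of $\tG_x$ of weight one. This set is finite and non-empty, and Frobenius reciprocity shows that $S$ is a spectral system. For the last statement, take $\Gamma$ to be a unit groupoid.
\end{proof}

Spectral systems also classify genuine bundles up to stable $*$-isomorphism.

\begin{corollary}\label{c:stable}
Let $\Gamma$ be proper and $\xi\in\DC^3_1(\Gamma_\bullet)$. The genuine smooth DD-bundles realizing $\xi$, up to equivariant smooth $*$-isomorphism after tensoring with $\KK(\ell^2)$, correspond bijectively to the spectral systems for $\xi$, up to tensoring with equivariant Hermitian line bundles.
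\end{corollary}

\begin{proof}
By the proof of Theorem \ref{t:main}, these bundles are the $\KK(\calH)$ with $\calH$ a twisted Hilbert bundle. An equivariant $*$-isomorphism $\KK(\calH^\infty)\cong\KK((\calH')^\infty)$ amounts to an isomorphism $\calH^\infty\cong(\calH'\otimes P)^\infty$, where $P$ is the equivariant line bundle of its intertwiners. Now apply Proposition \ref{p:spectrum}.
\end{proof}

\subsection*{Compact Group Actions and Periods}

Let a compact Lie group $G$ act on a manifold $M$, and let $\xi$ be a cocycle on $\Gamma=G\ltimes M$ with class $\alpha\in H^3_G(M;\ZZ)$. We write $\widetilde G_x$ for $\tG_x$, and $z\in\widetilde\fg_x$ for the generator of the central circle. For $X\in\fg$, let $M^X$ be the fixed point set of the one-parameter group generated by $X$.

\begin{definition}[Periods]\label{d:period}
A cocharacter $\lambda\colon\SS^1\to G$ and a smooth loop $\gamma\colon\SS^1\to M^\lambda$ define a morphism to $G\ltimes M$ from the groupoid of the trivial action of $\SS^1$ on $\SS^1$. The pullback of $\alpha$ to $H^3(\SS^1\times B\SS^1;\ZZ)\cong\ZZ$ is the \textbf{period} of $\alpha$ along $(\lambda,\gamma)$.
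\end{definition}

For $x\in M^\lambda$, the lifts of $\lambda$ to cocharacters of $\widetilde G_x$ differ by integer multiples of $z$. The pullbacks of the extensions $\widetilde G_x$ along $\lambda$ form a smooth bundle of $2$-tori over $M^\lambda$. Hence the lifts form a principal $\ZZ$-bundle $\Lambda_\lambda\to M^\lambda$.

\begin{lemma}\label{l:monodromy}
The period along $(\lambda,\gamma)$ vanishes if and only if $\Lambda_\lambda$ has trivial monodromy along $\gamma$.
\end{lemma}

\begin{proof}
By naturality, we may assume that $G=\SS^1$ acts trivially on $M=\SS^1$, that $\lambda$ and $\gamma$ are the identity, and that $s=1$. If $\alpha=0$, then $\xi$ is trivial by Theorem \ref{t:quoted}(3), and so is $\Lambda_\lambda$. In general, $\xi$ is trivial over each of two arcs covering $M$. The trivializations differ by an equivariant line bundle over the intersection, which is determined by its weights $k_1,k_2$ on the two components. The monodromy is $\pm(k_1-k_2)$. If $k_1=k_2$, we can change one trivialization by this character to make the two agree, and then $\xi$ is trivial.
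\end{proof}

\begin{theorem}\label{t:periods}
Let $G$ be a compact Lie group acting on a manifold $M$, let $s\in\{1,2,3\}$, and let $\xi\in\DC^3_s((G\ltimes M)_\bullet)$ have class $\alpha$. Represent the real image of $\alpha$ in the Cartan model by $\eta+\mu$, with $\eta\in\Omega^3(M)^G$ and $\mu\in(\fg^*\otimes\Omega^1(M))^G$. The following are equivalent:
\begin{enumerate}
\item $\xi$ is realized over every relatively compact invariant open subset of $M$;
\item all periods of $\alpha$ vanish;
\item for every $X\in\fg$, the pullback of $\mu(X)$ to $M^X$ is exact.
\end{enumerate}
In particular, if $M$ is compact, then $\DiDo$ is an equivalence from $\calB_s^\gen(G\ltimes M)$ onto the full sub-$2$-category of cocycles with vanishing periods.
\end{theorem}

\begin{proof}
(2)$\Leftrightarrow$(3). The period along $(\lambda,\gamma)$ is a fixed non-zero multiple of $\int_\gamma\mu(\lambda)$. So (2) is condition (3) for cocharacters. A general $X$ generates a dense subgroup of a torus, whose fixed point set is $M^X$. It is a real linear combination of cocharacters $\lambda_i$ of this torus, and $M^X\subset M^{\lambda_i}$. So (3) for cocharacters implies (3) for all $X$.

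(1)$\Rightarrow$(2). Any loop $\gamma$ in $M^\lambda$ lies in a relatively compact invariant open set $O$. By Theorem \ref{t:main}, there is a spectral system $S$ over $O$. For $x\in O\cap M^\lambda$, exactly one lift of $\lambda$ has largest weight $0$ on the sum of the members of $S_x$. Locally, $S$ is the spectrum of a twisted vector bundle, and the weights of a continuous family of circle representations are locally constant. These lifts therefore form a continuous section of $\Lambda_\lambda$ over $O\cap M^\lambda$, and Lemma \ref{l:monodromy} applies.

(2)$\Rightarrow$(1). Let $O\subset\overline O\subset O'$, with $O$ and $O'$ relatively compact, invariant and open. By Theorem \ref{t:main}, it suffices to construct a spectral system over $O$. Embed $G$ in $\U(n)$, and let $T$ and $W$ be as in Section \ref{s:reps}. The results of that section apply to each $\widetilde G_x\to G_x\subset\U(n)$. Twisted vector bundles can be tensored with representations of $\U(n)$, viewed as trivial equivariant bundles over $M$.

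\emph{Step 1: A canonical decomposition into cocharacters.} The subspaces $\ft\cap\Ad_k^{-1}\fg_x$, for $k\in\U(n)$ and $x\in O'$, are isotropy Lie algebras of $T$ on a relatively compact subset of $\U(n)\times_GM$. So they are rational, and there are finitely many of them. Choose a finite $W$-invariant arrangement of rational hyperplanes in $\ft$, containing the root and coordinate hyperplanes, such that each of these subspaces is an intersection of hyperplanes of the arrangement (possibly of none). The arrangement cuts the closed dominant chamber into a fan. Refine it to a fan $\Sigma$ in which the primitive generators of each cone are part of a basis of the cocharacter lattice \cite[Theorem 11.1.9]{CLS}.

Given $X\in\mathfrak{u}(n)$, write $X=\Ad_kX_+$ with $X_+$ dominant. Then $X_+=\sum a_i\theta_i$ with $a_i>0$, where the $\theta_i$ are the primitive generators of a unique cone of $\Sigma$. Setting $\lambda_i=\Ad_k\theta_i$, we get
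\begin{equation}\label{eq:decomp}
X=\sum_i a_i\lambda_i .
\end{equation}
A root that vanishes on $X_+$ vanishes on every $\theta_i$, so the centralizer of $X_+$ fixes the $\theta_i$. Hence the commuting cocharacters $\lambda_i$ do not depend on $k$, and \eqref{eq:decomp} is equivariant. If $X\in\fg_x$ with $x\in O'$, then $\ft\cap\Ad_k^{-1}\fg_x$ contains $X_+$, and hence contains the whole cone. In this case the $\lambda_i$ are cocharacters of $G_x$.

\emph{Step 2: Equivariant lifts.} By (2) and Lemma \ref{l:monodromy}, each $\Lambda_\lambda$ has a continuous section. The centralizer of $\lambda$ in $G$ acts on the set of continuous sections, and its identity component acts trivially. So the orbit of a section is finite. The fibres of $\Lambda_\lambda$ are ordered, and the pointwise maximum of this orbit is an invariant continuous section. Doing this for one $\lambda$ in each conjugacy class and translating by $G$, we get continuous sections $\sigma_\lambda$ with
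\[
g\cdot\sigma_\lambda(x)=\sigma_{\Ad_g\lambda}(gx)\qquad(g\in G,\ x\in M^\lambda).
\]

\emph{Step 3: Piecewise linear functions.} For $x\in O'$ and $X\in\fg_x$, use \eqref{eq:decomp} to define a lift $\sigma(x,X)=\sum a_i\sigma_{\lambda_i}(x)\in\widetilde\fg_x$ of $X$. Define $\varphi_x\colon\widetilde\fg_x\to\RR$ by
\[
\varphi_x(\sigma(x,X)+cz)=c\qquad(c\in\RR).
\]
The family $(\varphi_x)$ is $G$-invariant, so each $\varphi_x$ is $\Ad$-invariant.

We check that $\varphi_x$ satisfies the remaining hypotheses of Lemma \ref{l:convex}. Let $T_x$ be a maximal torus of $G_x$, and choose $k$ with $k^{-1}T_xk\subset T$. By maximality, $\Ad_k^{-1}\ft_x=\ft\cap\Ad_k^{-1}\fg_x$. So $\ft_x$ is covered by finitely many closed cones of full dimension, each the image under $\Ad_k$ of a $W$-translate of a cone of $\Sigma$. The generators $\lambda_1,\dots,\lambda_r$ of such a cone form a basis of the cocharacter lattice of $T_x$. Then $\sigma_{\lambda_1}(x),\dots,\sigma_{\lambda_r}(x),z$ form a basis of the cocharacter lattice of the preimage of $T_x$ in $\widetilde G_x$. Over the cone, $\varphi_x$ is the character that vanishes on the $\sigma_{\lambda_i}(x)$ and equals $1$ on $z$, as required.

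\emph{Step 4: Local bundles with the same support functions.} Let $x\in\overline O$. Lemma \ref{l:convex} gives representations $E_x$ of $\widetilde G_x$ and $V$ of $\U(n)$ with $h_{E_x}=\varphi_x+h_V$. By Lemma \ref{l:local}, $E_x$ extends to a twisted vector bundle $E$ over a neighbourhood $G\cdot D\subset O'$, where $D$ is a linear slice at $x$ for the action of $G$. We claim that
\begin{equation}\label{eq:support}
h_{E_y}=\varphi_y+h_V\quad\text{for all }y\in G\cdot D .
\end{equation}
By invariance, we may take $y\in D$. Let $X\in\fg_y\subset\fg_x$. The cocharacters $\lambda_i$ in \eqref{eq:decomp} fix every point $y'$ of the segment from $x$ to $y$. Their lifts $\sigma_{\lambda_i}(y')$ commute, since an $\SS^1$-central extension of a torus is a torus. So they define a continuous family of torus representations on the fibres $E_{y'}$, whose weights are constant along the segment. Consequently
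\[
h_{E_y}(\sigma(y,X))=h_{E_x}(\sigma(x,X))=h_V(X).
\]
Adding $cz$ to the argument adds $c$ to both sides of \eqref{eq:support}, so the claim follows.

Cover $\overline O$ by finitely many such neighbourhoods $O_1,\dots,O_q$, with bundles $E^j$ and representations $V^j$. Replace each $E^j$ by $E^j\otimes\bigotimes_{i\neq j}V^i$. Then \eqref{eq:support} holds with the same $V$ for all $j$, and so
\[
h_{E^i_y}=h_{E^j_y}\qquad(y\in O_i\cap O_j).
\]

\emph{Step 5: Local bundles with the same spectrum.} Choose invariant open sets $O_j'$, with compact closure in $O_j$, that still cover $\overline O$. Let $y\in\overline{O_i'}\cap\overline{O_j'}$. Note that an inclusion of supports persists when both sides are tensored with a further representation. Applying Proposition \ref{p:catalyst} in both directions, we thus find a non-zero representation $V_y$ of $\U(n)$ such that $E^i\otimes V_y$ and $E^j\otimes V_y$ have the same support at $y$. By Lemma \ref{l:local}(3), they have the same support throughout a neighbourhood of $y$. For each pair $(i,j)$, finitely many of these neighbourhoods cover $\overline{O_i'}\cap\overline{O_j'}$. Let $V'$ be the tensor product of the finitely many $V_y$ so chosen. The sets
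\[
S_y=\supp(E^j_y\otimes V')\qquad(y\in O\cap O_j')
\]
do not depend on $j$, and form a spectral system over $O$.
\end{proof}

\begin{corollary}\label{c:height3}
Let a compact Lie group $G$ act on a compact manifold $M$. The classes of genuine smooth DD-bundles form a subgroup of $H^3_G(M;\ZZ)$ with torsion-free quotient. In height $3$, there is an equivalence
\[
\calB_3^\gen(G\ltimes M)\cong\DC^3_3((G\ltimes M)_\bullet).
\]
\end{corollary}

\begin{proof}
The subgroup is the common kernel of the periods, which are homomorphisms to $\ZZ$. For a cocycle of height $3$ in the total complex of a groupoid, the only form component is a $3$-form on the manifold of objects, and this form represents the real class. After pulling back along $(\lambda,\gamma)$, it is a $3$-form on $\SS^1$, and so it vanishes. Hence all periods vanish.
\end{proof}

\begin{corollary}\label{c:basic}
Let $G$ be compact, simple and simply connected, acting on itself by conjugation. No non-zero class in $H^3_G(G;\ZZ)\cong\ZZ$ is the class of a genuine smooth DD-bundle, although every class is that of a smooth weakly equivariant one.
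\end{corollary}

\begin{proof}
A non-zero class has a Cartan representative in which $\mu(X)$ is a non-zero multiple of $\langle\theta^L+\theta^R,X\rangle$, where $\theta^L,\theta^R$ are the Maurer-Cartan forms \cite{Mein}. A non-trivial cocharacter $\lambda$ is itself a loop in $G^\lambda$, and the integral of $\mu(\lambda)$ along it is a non-zero multiple of $\langle\lambda,\lambda\rangle$. The last statement follows from the equivalence $\calB_1\cong\DC^3_1$ of Corollary \ref{c:orbifold}.
\end{proof}

\subsection*{Limits of the Period Criterion}

The following examples show that, beyond Theorem \ref{t:periods}, the spectral systems of Theorem \ref{t:main} cannot be replaced by periods.

\begin{example}[A non-compact manifold]\label{e:noncompact}
Let $G=\{t\in(\SS^1)^3\mid t_1t_2t_3=1\}$ act coordinatewise on $\CC^3$ and trivially on $\RR$. The cocharacters $\lambda_1=(0,1,-1)$, $\lambda_2=(-1,0,1)$ and $\lambda_3=(1,-1,0)$ sum to zero, and the fixed point set of $\lambda_i$ in $\CC^3$ is the $i$-th axis. Let $C_i=\{u\in\CC^3\mid |u_i|>|u_j|\text{ for }j\neq i\}$ and $C=C_1\sqcup C_2\sqcup C_3$. Put
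\[
O_k=\bigl(\CC^3\times(k,k+1)\bigr)\cup\bigl(C\times(k-\tfrac13,k+\tfrac43)\bigr),\qquad M=\bigcup_{k\in\ZZ}O_k\subset\CC^3\times\RR .
\]
For a non-trivial cocharacter $\lambda$, the set $M^\lambda$ is either a union of intervals or the complement of a closed discrete set in $\RR^3$. So every class in $H^3_G(M;\ZZ)$ has vanishing periods.

The only overlaps of the cover are $O_{k-1}\cap O_k=C\times(k-\frac13,k+\frac13)$. Glue trivial equivariant gerbes on the $O_k$ by the equivariant line bundle $P$ given by the character $t_2$ over $C_1$ and by the trivial character over $C_2\sqcup C_3$. If the resulting cocycle were realized, there would be non-zero smooth equivariant Hilbert bundles $\calH_k\to O_k$ with $\calH_k\cong\calH_{k-1}\otimes P$ on the overlaps. The set $O_k^{\lambda_i}$ is connected, so the largest weight $m_i(k)$ of $\lambda_i$ on $\calH_k$ is constant along it. The gluing gives $m_1(k)=m_1(0)+k$, while $m_2(k)$ and $m_3(k)$ do not depend on $k$. But at a $G$-fixed point of $O_k$, the relation $\lambda_1+\lambda_2+\lambda_3=0$ gives $m_1(k)+m_2(k)+m_3(k)\geq0$. This fails as $k\to-\infty$.
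\end{example}

\begin{example}[A compact proper groupoid]\label{e:anosov}
Bundles of tori with hyperbolic monodromy are known to have few representations (see \cite{Tre}). We use a twisted version of this fact. Let
\[
A=\begin{pmatrix}3&1\\2&1\end{pmatrix},\qquad b=\begin{pmatrix}0\\1\end{pmatrix}.
\]
Let $\Gamma$ be the bundle of $2$-tori over the circle whose character lattice $\ZZ^2$ has monodromy $A$, viewed as a groupoid with equal source and target. Let $\tG$ be the bundle of $3$-tori whose character lattice $\ZZ^2\oplus\ZZ$ has monodromy $(v,k)\mapsto(Av+kb,k)$. This is an $\SS^1$-central extension of $\Gamma$, and $k$ is the weight of the central circle.

The character $((-1,2),2)$ is invariant under the monodromy, so it trivializes the square of the extension. The class $\alpha$ therefore satisfies $2\alpha=0$, and it vanishes on every $\SS^1\times B\SS^1$. On the other hand, a spectral system would be a non-empty finite subset of $\ZZ^2$ invariant under $v\mapsto Av+b$. The eigenvalues of $A$ are $2\pm\sqrt3$, so the only periodic point of this map in $\RR^2$ is its fixed point $(-\frac12,1)$, which is not integral. Hence $\alpha$ is not realized.

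In particular, this torsion extension of a compact proper Lie groupoid has no non-zero twisted vector bundle. So the existence of twisted vector bundles for torsion classes, proposed in \cite[Conjecture 5.7]{TXL} (see also \cite{FG}), requires a further hypothesis on the groupoid.
\end{example}

\end{document}
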